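\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\D}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Vanishing elasticity limits with the no-slip condition]
{Vanishing elasticity limits of incompressible elastodynamic equations with the no-slip boundary condition}
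\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies incompressible neo-Hookean flows in a bounded domain with a no-slip wall, as the elastic modulus $\kappa$ that makes the wall non-characteristic tends to zero. The formal limit slips along the wall. It solves the Euler equations or, if a stress tangent to the wall is retained, the infinite Weissenberg number system, which contains ideal MHD. Although a strong boundary layer forms, we prove convergence in the energy norm for Sobolev data of any size, on the whole lifespan of the limit, and with no stability assumption on the layer. The velocity error is of order $\kappa^{1/4}$ and the wall friction is of order $\kappa^{1/2}$. Both orders are attained whenever the limit slips. The result applies to all classical solutions, and to a class of dissipative solutions for which we prove global existence and weak--strong uniqueness. For positive viscosity we obtain a conditional criterion. The main tool is a boundary estimate for the normal derivative of the Lagrangian flow map in which the pressure cancels exactly.
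\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in the Eulerian coordinates}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected domain with smooth boundary $\Gamma$ and outward unit normal $n$. We consider the incompressible Hookean viscoelastic equations
\begin{equation}\label{VE}
\begin{cases}
\D_tu+u\cdot\nabla u+\nabla p-\vep\Delta u=\Div S,\qquad \Div u=0,\\
\D_tS+u\cdot\nabla S=\nabla u\,S+S\,\nabla u^\top,\\
u|_\Gamma=0,\qquad (u,S)|_{t=0}=(u_0,\,S_0+\kappa I).
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ the pressure, $S$ the elastic stress and $\kappa\in(0,1]$ the elastic modulus. The viscosity $\vep$ is zero except in Theorem \ref{T3} and its proof. The part $S_0$ of the initial stress is independent of $\kappa$ and tangent to the wall:
\[
S_0=\sum_{j=1}^m b_j\otimes b_j,\qquad b_j\in C^\infty(\overline\Omega;\R^d),\qquad b_j\cdot n=0\ \text{ on }\Gamma .
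\]
The case $m=0$ is allowed. Then $S=\kappa FF^\top$, where $F$ is the deformation gradient, and \eqref{VE} with $\vep=0$ is neo-Hookean elastodynamics.

For $\kappa>0$ the no-slip condition is meaningful even without viscosity; see \cite{HR} for the local theory of the Dirichlet problem. For $\kappa=\vep=0$ only the normal velocity can be prescribed, and the formal limit of \eqref{VE} is
\begin{equation}\label{LIM}
\begin{cases}
\D_tU+U\cdot\nabla U+\nabla P=\Div\sum_{j=1}^mB_j\otimes B_j,\qquad \Div U=0,\\
\D_tB_j+U\cdot\nabla B_j=B_j\cdot\nabla U,\\
U\cdot n|_\Gamma=0,\qquad (U,B_j)|_{t=0}=(U_0,b_j).
\end{cases}
\end{equation}
For $m=0$ these are the Euler equations. For $m=1$ and $\Div b_1=0$ they are the ideal MHD equations with a perfectly conducting wall. In general they form the infinite Weissenberg number system of \cite{WR}. Our goal is to justify the passage from \eqref{VE} to \eqref{LIM}, in which the no-slip condition is lost.

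\subsection{Reformulation in the Lagrangian coordinates}
Let $\eta(t,a)$ be the flow map of $u$ with $\eta(0)=\id$, and let $v=\D_t\eta$. Put $M=m+d$ and
\[
b_{m+k}=\sqrt\kappa\,e_k\quad(1\le k\le d),\qquad L_j=b_j\cdot\nabla,\qquad r_j=\Div b_j\quad(1\le j\le M).
\]
The stress equation integrates to $S\circ\eta=\sum_{j\le M}L_j\eta\otimes L_j\eta$. Hence \eqref{VE} becomes
\begin{equation}\label{LAG}
\begin{cases}
\cW\eta:=\D_t^2\eta-\sum_{j=1}^M(L_j+r_j)L_j\eta=-(\nabla p-\vep\Delta u)\circ\eta,\qquad\det\nabla\eta=1,\\
\eta|_\Gamma=\id,\qquad(\eta,v)|_{t=0}=(\id,u_0).
\end{cases}
\end{equation}
Any map with $\eta|_\Gamma=\id$ satisfies, on $\Gamma$,
\begin{equation}\label{wall}
\nabla\eta=I+\gamma\otimes n,\qquad\gamma:=\D_n\eta-n,\qquad\sum_{j=1}^M(b_j\cdot n)L_j\eta=\kappa(n+\gamma).
\end{equation}
If $\det\nabla\eta=1$, then $\gamma\cdot n=0$, and the tangential elastic traction on the wall is $\tau=\kappa\gamma$.

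We now recall earlier work. For the Navier--Stokes equations with the no-slip condition, the inviscid limit is equivalent to the vanishing of the dissipation near the wall \cite{Kato}, and to the weak vanishing of the wall stress \cite{BT}. It is known for data that are analytic, at least near the wall \cite{SC,Mae}, and for certain Gevrey data \cite{GMM}. In Sobolev spaces the Prandtl expansion can be unstable \cite{Gre}, and the available unconditional bound on the distance to the Euler flow does not vanish with the viscosity \cite{VY}. Convergence in Sobolev spaces holds for the planar Euler-$\alpha$ equations \cite{LNTZ}, and for short times in resistive MHD with a non-degenerate tangential field \cite{LXY}.

For elastic fluids, Wang and Xie \cite{WX} and Gu, Wang and Xie \cite{GWX} showed that a non-degenerate deformation gradient removes the strong boundary layer as $\vep\to0$. Their elastic modulus is fixed, and their limit still satisfies the no-slip condition. When the deformation gradient is degenerate the layer returns, and Li, Wang, Xie and Zhang \cite{LWXZ} found both well-posed and ill-posed regimes for its equations.

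The singular limit studied here comes from Renardy and Wang \cite{RW}. They considered the upper convected Maxwell fluid at Weissenberg number $W\to\infty$, which is \eqref{VE} with $\vep=0$, $\kappa=W^{-2}$ and an additional relaxation term $W^{-1}(S-\kappa I)$. That term disappears from both the limit system and the boundary layer equations. The limit system was solved in \cite{WR} and the layer equations in \cite{RW}, but neither paper proves that the no-slip flows converge. We prove this convergence for the purely elastic model \eqref{VE}. We know of no earlier result of this kind, even for $m=0$.

\subsection{Main results}
We write $\|\cdot\|_k$ for the norm of $H^k(\Omega)$ and $|\cdot|_0$ for that of $L^2(\Gamma)$. Integrals without a domain are over $\Omega$. For a function $\Phi(t,x)$ we abbreviate $\Phi(t,\eta(t,a))$ to $\Phi(\eta)$, and $\nabla\Phi(\eta)$ means $(\nabla\Phi)(\eta)$, with $(\nabla\Phi)_{ik}=\D_k\Phi_i$. Constants $C$ do not depend on $\kappa$, $\vep$ or $u_0$, unless the contrary is stated.

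A \emph{classical solution} of \eqref{LAG} is a family of volume preserving diffeomorphisms $\eta\in C^3([0,T]\times\overline\Omega)$ that solves \eqref{LAG} with $p\in C([0,T];C^1(\overline\Omega))$. A \emph{regular solution} of \eqref{LIM} is one with
\[
U,B_j\in\mathcal X_T:=C([0,T];C^{1,\theta}(\overline\Omega))\cap C^1([0,T];C^{\theta}(\overline\Omega))\quad\text{for some }\theta\in(0,1).
\]
This includes solutions in $C([0,T];H^s)\cap C^1([0,T];H^{s-1})$ with $s>d/2+1$; see \cite{Tem,Sec,WR} for local existence in Sobolev spaces. The flow map of $U$ is denoted by $X$.

Solve the Neumann problem $\Delta\psi=\mu:=|\Gamma|/|\Omega|$, $\D_n\psi=1$, and extend $\nabla\psi$ to a field $N\in C_c^\infty(\R^d;\R^d)$. Thus
\begin{equation}\label{N}
\Div N=\mu\ \text{ in }\Omega,\qquad N\cdot n=1\ \text{ on }\Gamma .
\end{equation}
With $Y_j=b_j\cdot\nabla N-N\cdot\nabla b_j$, we associate to a map $\eta$ the quantities
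\begin{gather*}
E=\frac12\|v\|_0^2+\frac12\sum_{j=1}^M\|L_j\eta\|_0^2,\qquad \cT=v\otimes v-\sum_{j=1}^ML_j\eta\otimes L_j\eta,\\
Z=N\cdot\nabla\eta-N(\eta),\qquad \cY=\sum_{j=1}^M\int L_j\eta\cdot(Y_j\cdot\nabla\eta)\,da ,
\end{gather*}
and we set $E_0=\frac12\|u_0\|_0^2+\frac12\sum_{j\le M}\|b_j\|_0^2$.

Classical solutions are not known to live for a time independent of $\kappa$. We therefore work in a larger class. It is defined by the balance laws for energy, momentum and pseudo-momentum $\int v\cdot Z$, each up to an error controlled by the lost energy. Fix a constant $A>0$.

\begin{definition}\label{def}
A pair $(\eta,\tau)$ is a \emph{dissipative solution} of \eqref{LAG} with $\vep=0$ on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(a)] $\eta-\id\in L^\infty(0,T;H^1_0)$, $v=\D_t\eta\in L^\infty(0,T;L^2)$, $\eta(0)=\id$, and each $\eta(t)$ preserves the Lebesgue measure of $\Omega$. Moreover $\tau\in L^2((0,T)\times\Gamma)$ and $\tau\cdot n=0$.
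\item[(b)] $D(t):=E_0-E(t)\ge0$ for a.e.\ $t$.
\item[(c)] For every $\Phi\in C^\infty([0,T]\times\overline\Omega)$ with $\Div\Phi=0$ and $\Phi\cdot n|_\Gamma=0$, and a.e.\ $t$,
\begin{multline*}
\Big|\int v\cdot\Phi(\eta)(t)-\int u_0\cdot\Phi(0)-\int_0^t\!\!\int\big(v\cdot\D_t\Phi(\eta)+\cT:\nabla\Phi(\eta)\big)-\int_0^t\!\!\int_\Gamma\tau\cdot\Phi\Big|\\
\le A\int_0^t\|\Phi\|_{C^1(\overline\Omega)}D .
\end{multline*}
\item[(d)] For a.e.\ $t$,
\[
\frac1{2\kappa}\int_0^t|\tau|_0^2\le\int v\cdot Z(t)+\int_0^t\cY+At(1+E_0)+\frac A{\sqrt\kappa}\Big(D(t)+\int_0^tD\Big).
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{T1}
Let $\vep=0$. There is $A$, depending only on $\Omega$ and $b_1,\dots,b_m$, such that the following hold for all $\kappa\in(0,1]$.
\begin{enumerate}
\item[(i)] Every classical solution is a dissipative solution, with $\tau=\kappa\gamma$ and $D=0$.
\item[(ii)] For every $u_0\in L^2(\Omega)$ with $\Div u_0=0$ and $u_0\cdot n|_\Gamma=0$, there is a pair $(\eta,\tau)$ defined for all $t\ge0$ that is a dissipative solution on every $[0,T]$.
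\item[(iii)] A dissipative solution coincides with a classical solution with the same data as long as the latter exists.
\item[(iv)] Every dissipative solution satisfies $\int_0^T|\tau|_0^2\le C\sqrt\kappa\,(1+T)(1+E_0)$, with $C$ independent of $T$.
\end{enumerate}
\end{theorem}

From now on $A$ is this constant. The next theorem is the main result.

\begin{theorem}\label{T2}
Let $(U,B_1,\dots,B_m)$ be a regular solution of \eqref{LIM} on $[0,T]$. Let $\kappa\in(0,1]$, and let $(\eta,\tau)$ be any dissipative solution on $[0,T]$ with $\|u_0-U_0\|_0\le1$. Then
\begin{gather}
\esssup_{[0,T]}\Big(\|v-U(\eta)\|_0+\sum_{j=1}^m\|L_j\eta-B_j(\eta)\|_0+\sqrt\kappa\|\nabla\eta\|_0+\|\eta-X\|_0\Big)\le C\big(\|u_0-U_0\|_0+\kappa^{1/4}\big),\label{rate}\\
\|\tau\|_{L^2((0,T)\times\Gamma)}\le C\big(\kappa^{1/4}\|u_0-U_0\|_0+\kappa^{1/2}\big).\label{drag}
\end{gather}
Suppose in addition that $U\not\equiv0$ on $[0,T]\times\Gamma$. Then there is $c>0$ such that, whenever $\kappa\le c$ and $\|u_0-U_0\|_0\le c\kappa^{1/4}$,
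\begin{equation}\label{lower}
\int_0^T\|v-U(\eta)\|_0\,dt\ge c\kappa^{1/4},\qquad\|\tau\|_{L^1((0,T)\times\Gamma)}\ge c\kappa^{1/2}.
\end{equation}
\end{theorem}

\begin{rmk}
For a classical solution, \eqref{rate} gives in the Eulerian coordinates
\[
\sup_{[0,T]}\Big(\|u-U\|_{L^2}+\Big\|S-\sum_{j\le m}B_j\otimes B_j\Big\|_{L^1}\Big)\le C\big(\|u_0-U_0\|_0+\kappa^{1/4}\big).
\]
Only the $L^2$ distance of the data enters, so $u_0$ may contain an initial shear layer of any profile. For a dissipative solution one may take $u_0=U_0$. For $d=2$, $m=0$ and smooth $U_0$, the time $T$ is arbitrary.
\end{rmk}

\begin{rmk}
Dissipative solutions are comparable to measure-valued solutions. We do not claim that $D=0$, or that $\eta(t)$ is injective, after the classical lifespan. Condition (d) is part of the definition, and Theorem \ref{T1} shows that it is both necessary for classical solutions and attainable for all time.
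\end{rmk}

For positive viscosity our result is conditional. Given a classical solution, put
\[
\varphi=Z\circ\eta^{-1},\qquad\Lambda=\max_{0\le t\le T}\ \vep\int_0^t\!\!\int\nabla u:\nabla\varphi\,dx\,dt'\ \ge0 .
\]

\begin{theorem}\label{T3}
Let $(U,B_j)$ be as in Theorem \ref{T2}, let $\kappa,\vep\in(0,1]$, and let $\eta$ be a classical solution of \eqref{LAG} on $[0,T]$ with $\|u_0-U_0\|_0\le1$. Then the left side of \eqref{rate} is at most
\[
C\Big(\|u_0-U_0\|_0+\kappa^{1/4}+\vep^{1/2}\kappa^{-1/4}+\big((\kappa+\vep)\Lambda\big)^{1/4}\Big).
\]
\end{theorem}

\begin{rmk}
The energy identity gives $\Lambda\le C\sqrt\vep\,\|\nabla\varphi\|_{L^2((0,T)\times\Omega)}$. Thus the viscous flows converge if $u_0\to U_0$, $\kappa\to0$, $\vep=o(\sqrt\kappa)$ and $(\kappa+\vep)\Lambda\to0$, even when $\Lambda$ is unbounded. We have no a priori bound for $\Lambda$. Our method also does not cover the relaxation term of the Maxwell model.
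\end{rmk}

\subsection{Comments on the main results and strategies of the proofs}
As in \cite{GWX}, we work in the Lagrangian coordinates, where a non-degenerate elastic stress makes the fixed wall non-characteristic, so the equation itself controls normal derivatives of $\eta$. In \cite{GWX} one solves for the second normal derivative. Here its coefficient is $\kappa$, and no uniform bound for it can hold. We use an integral identity instead: since $\kappa\,\D_n^2\eta\cdot\D_n\eta=\frac\kappa2\D_n|\D_n\eta|^2$, testing the equation with a normal derivative of $\eta$ produces $\frac\kappa2|\gamma|_0^2$ on the wall.

This is a Rellich identity, as used for the hidden regularity of the wave equation in \cite{LLT}. In elasticity it is Eshelby's conservation law \cite{Esh}, which Knops and Stuart \cite{KS} applied to static problems in star-shaped domains.

The obstacle is the pressure, for which no bound is available. The multiplier $Z$ removes it. Indeed, $Z\circ\eta^{-1}$ is the difference between the push-forward of $N$ and $N$ itself. By \eqref{N} these two fields have the same divergence and the same normal trace, so $Z$ is orthogonal to every pressure gradient. The remaining terms are at most of size $\kappa^{-1/2}$ by the energy, which gives $\tau=O(\kappa^{1/4})$.

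The traction is the only term in the relative energy inequality that is linear in the error. Measuring the terms of the Rellich identity by the relative energy then gives the sharp orders. No boundary layer profile is constructed, so its stability plays no role.

The relative energy method is taken from \cite{Daf}, and its use for generalized solutions from \cite{BDS,DST}. The form of (c) resembles that of the energy-variational solutions in \cite{ALR}. For existence we need an approximation that keeps the Rellich identity. Following an idea of Brenier \cite{Bre}, we replace incompressibility by a nonlocal penalty on the density. The result is a semilinear wave equation.

Section 2 collects auxiliary facts. Section 3 contains the balance laws and the estimates that are uniform in $\kappa$. The three theorems are proved in Section 4.

\section{Preliminaries}

\subsection{Trace estimate and test functions}
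We use the standard inequality
\begin{equation}\label{trace}
|f|_0^2\le C\|f\|_0\|f\|_1,\qquad f\in H^1(\Omega).
\end{equation}
We also use a linear extension operator from $\overline\Omega$ to compactly supported functions on $\R^d$ that is bounded on every $C^k$ and $C^{k,\theta}$.

Condition (c) remains valid for divergence-free tangent fields $\Phi\in\mathcal X_T$. To see this, extend $\Phi$, mollify it in $(t,x)$, and apply the Leray projector. The projector preserves smoothness and is bounded on $C^{\theta'}$ and $C^{1,\theta'}$ for $0<\theta'<\theta$. The resulting admissible fields converge to $\Phi$ in $C^1([0,T]\times\overline\Omega)$.

\subsection{A commutator estimate}
Fix an integer $s>d/2+2$ and let $0<h\le1$. For a finite signed measure $\sigma$ on $\R^d$ define
\begin{equation}\label{pen}
q=h^{-1}(1-h^2\Delta)^{-s}\sigma=K_h*\sigma,\qquad\Pi=\tfrac12\langle\sigma,q\rangle .
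\end{equation}
The kernel $K_h$ is even and has bounded continuous derivatives up to order four. Since $\sigma\in H^{1-s}(\R^d)$, we have $q\in H^{s+1}(\R^d)$. By Plancherel's theorem,
\begin{equation}\label{sig}
\|\sigma\|_{H^{-s}(\R^d)}^2\le2h\Pi .
\end{equation}

\begin{lemma}\label{comm}
For $\Phi\in C_c^\infty(\R^d;\R^d)$,
\[
|\langle\sigma,\Phi\cdot\nabla q\rangle|\le C\big(\|\Phi\|_{C^1}+h\|\Phi\|_{C^s}\big)\Pi,\qquad C=C(s,d).
\]
\end{lemma}
\begin{proof}
Expanding $(1-h^2\Delta)^s$, we find constants $c_\alpha>0$, independent of $h$, such that
\[
\langle\sigma,f\rangle=h\sum_{|\alpha|\le s}c_\alpha h^{2|\alpha|}\int_{\R^d}\D^\alpha q\,\D^\alpha f,\qquad f\in H^s(\R^d).
\]
The choice $f=q$ gives $h^{|\alpha|}\|\D^\alpha q\|_{L^2}\le C(\Pi/h)^{1/2}$ for $|\alpha|\le s$. Now take $f=\Phi\cdot\nabla q$ and use Leibniz's rule. The term with no derivative on $\Phi$ is
\[
\int_{\R^d}\D^\alpha q\,\Phi\cdot\nabla\D^\alpha q=-\frac12\int_{\R^d}\Div\Phi\,|\D^\alpha q|^2 .
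\]
A term with $k\ge1$ derivatives on $\Phi$ contains a derivative of $q$ of order $|\alpha|-k+1$. It therefore contributes at most $Ch^{k-1}\|\Phi\|_{C^k}\Pi$.
\end{proof}

\subsection{Geometric identities}
A map satisfying (a) is continuous in time with values in $L^2$, and weakly continuous with values in $H^1$. Since $\int\nabla(\eta-\id)=0$, we have $\|\nabla\eta\|_0^2\ge d|\Omega|$. Consequently
\begin{equation}\label{Zb}
\|Z\|_0\le C\|\nabla\eta\|_0,\qquad \kappa\|\nabla\eta\|_0^2\le2E,\qquad\Big|\int v\cdot Z\Big|+|\cY|\le C\kappa^{-1/2}E .
\end{equation}
These bounds use only $\eta-\id\in H^1_0$ and $v\in L^2$.

\begin{lemma}\label{geo}
Let $\eta$ satisfy {\rm(a)}. For a.e.\ $t$ and all $g\in C^1(\overline\Omega)$,
\begin{equation}\label{g1}
\int v\cdot\nabla g(\eta)=0,\qquad\int L_j\eta\cdot\nabla g(\eta)=\int_\Gamma(b_j\cdot n)g-\int r_j\,g(\eta).
\end{equation}
If $\Psi\in C^1([0,T]\times\overline\Omega;\R^d)$, then $t\mapsto\int\Psi(\eta)\cdot L_j\eta$ is absolutely continuous, and
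\begin{equation}\label{g2}
\frac d{dt}\int\Psi(\eta)\cdot L_j\eta=\int\Big[L_j\eta\cdot\big(\D_t\Psi(\eta)+\nabla\Psi(\eta)v\big)-v\cdot\nabla\Psi(\eta)L_j\eta-r_j\,v\cdot\Psi(\eta)\Big].
\end{equation}
If also $Y\in C^1(\overline\Omega;\R^d)$ and $X\in C^1(\overline\Omega;\overline\Omega)$, then
\begin{equation}\label{g3}
\Big|\int\Psi(\eta)\cdot(Y\cdot\nabla\eta)\Big|\le C\big(1+\|\eta-X\|_0\|\nabla\eta\|_0\big),
\end{equation}
where $C$ depends on the $C^1$ norms of $\Psi$, $Y$ and $X$.
\end{lemma}
\begin{proof}
The integral $\int g(\eta)$ is constant in time. Differentiating it for a countable dense set of $g$ gives the first identity in \eqref{g1}. The second is the divergence theorem for $b_j\,g(\eta)$.

For \eqref{g2}, extend $\Psi$ to $\R^d$. If $\eta$ is smooth and $\eta-\id$ has compact support in $\Omega$, differentiate and integrate $\Psi(\eta)\cdot L_jv$ by parts. In general, approximate $\eta-\id$ by such maps in $L^2(0,T;H^1_0)\cap H^1(0,T;L^2)$. This gives \eqref{g2} in the sense of distributions, and the function being differentiated is continuous on $[0,T]$.

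For \eqref{g3}, write $\Psi(\eta)=(\Psi(\eta)-\Psi(X))+\Psi(X)$. The first part contributes at most $C\|\eta-X\|_0\|\nabla\eta\|_0$. In the second, integrate by parts and use that $\eta$ is bounded and equals $\id$ on $\Gamma$.
\end{proof}

\section{Elasticity-Independent a priori Estimates}

We compare $\eta$ with a reference flow $(U,B_1,\dots,B_M)$ with flow map $X$, of one of two types.

\smallskip
\noindent{\bf Type I.} A regular solution of \eqref{LIM}. We set $J=\{1,\dots,m\}$ and $B_j=0$ for $j\notin J$.

\noindent{\bf Type II.} A classical solution $X$ of \eqref{LAG} with $\vep=0$ and the same $\kappa$. We set $U=\D_tX\circ X^{-1}$, $B_j=L_jX\circ X^{-1}$ and $J=\{1,\dots,M\}$. In this case constants may depend on $\kappa$.
\smallskip

Define $w=v-U(\eta)$, $\beta_j=L_j\eta-B_j(\eta)$, and
\[
\cE=\frac12\|w\|_0^2+\frac12\sum_{j=1}^M\|\beta_j\|_0^2+D,\qquad\cE_0=\frac12\|u_0-U(0)\|_0^2+\frac12\sum_{j\notin J}\|b_j\|_0^2 .
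\]
For Type I we have $\kappa\|\nabla\eta\|_0^2\le2\cE$ and $\cE_0\le\|u_0-U_0\|_0^2+C\kappa$. This section proves the following bound.

\begin{proposition}\label{main}
Under the assumptions of Theorem \ref{T2},
\[
\esssup_{[0,T]}\cE\le C\big(\|u_0-U_0\|_0^2+\sqrt\kappa\big),\qquad\int_0^T|\tau|_0^2\le C\big(\sqrt\kappa\,\|u_0-U_0\|_0^2+\kappa\big).
\]
\end{proposition}

We first derive the identities behind Definition \ref{def}. They do not require incompressibility, which is important in Section 4.

\subsection{Basic balance laws}
\begin{lemma}\label{bal}
Let $\eta\in C([0,T];H^2)\cap C^1([0,T];H^1)\cap C^2([0,T];L^2)$ with $\eta|_\Gamma=\id$. Let $\Phi$ be a $C^1$ field on $[0,T]\times\R^d$ with compact support and $\Phi\cdot n|_\Gamma=0$. Then
\begin{align}
\int\cW\eta\cdot v&=\frac{dE}{dt},\label{b1}\\
\int\cW\eta\cdot\Phi(\eta)&=\frac d{dt}\int v\cdot\Phi(\eta)-\int\big(v\cdot\D_t\Phi(\eta)+\cT:\nabla\Phi(\eta)\big)-\kappa\int_\Gamma\gamma\cdot\Phi,\label{b2}\\
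\int\cW\eta\cdot Z&=\frac d{dt}\int v\cdot Z+\cY+Q-\frac\kappa2|\gamma|_0^2,\label{b3}
\end{align}
where
\[
Q=\frac\mu2\int\tr\cT+\int\cT:\nabla N(\eta)+\frac12\int_\Gamma\sum_{j=1}^M|b_j|^2,\qquad|Q|\le C(1+E).
\]
\end{lemma}
\begin{proof}
By \eqref{wall}, every $f\in H^1(\Omega;\R^d)$ satisfies
\begin{equation}\label{green}
-\sum_j\int(L_j+r_j)L_j\eta\cdot f=\sum_j\int L_j\eta\cdot L_jf-\kappa\int_\Gamma(n+\gamma)\cdot f .
\end{equation}
The choices $f=v$, which vanishes on $\Gamma$, and $f=\Phi(\eta)$ give \eqref{b1} and \eqref{b2}.

For \eqref{b3}, note that $\D_tZ=N\cdot\nabla v-\nabla N(\eta)v$. By \eqref{N},
\[
\int\D_tv\cdot Z=\frac d{dt}\int v\cdot Z+\frac\mu2\|v\|_0^2+\int v\cdot\nabla N(\eta)v .
\]
Next, $L_jZ=N\cdot\nabla L_j\eta+Y_j\cdot\nabla\eta-\nabla N(\eta)L_j\eta$, so that
\[
\sum_j\int L_j\eta\cdot L_jZ=\frac12\int_\Gamma\sum_j|L_j\eta|^2-\frac\mu2\sum_j\|L_j\eta\|_0^2+\cY-\sum_j\int L_j\eta\cdot\nabla N(\eta)L_j\eta .
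\]
On $\Gamma$ we have $Z=\gamma$ and $\sum_j|L_j\eta|^2=\sum_j|b_j|^2+2\kappa\,n\cdot\gamma+\kappa|\gamma|^2$. Hence in \eqref{green} with $f=Z$ the boundary integrands add up to $\frac12\sum_j|b_j|^2-\frac\kappa2|\gamma|^2$. This proves \eqref{b3}.
\end{proof}

\subsection{Estimates of the pressure}
For $\eta\in L^2(\Omega;\R^d)$, define the density error $\sigma[\eta]$ by
\[
\langle\sigma[\eta],g\rangle=\int g(\eta)\,da-\int g\,dx .
\]
It vanishes exactly when $\eta$ preserves the Lebesgue measure of $\Omega$.

\begin{lemma}\label{press}
Let $\eta-\id\in H^1_0$, and let $q\in C^1(\R^d)$ be bounded together with its gradient. Let $\Phi\in C^1_c(\R^d;\R^d)$ be divergence-free in $\Omega$ and tangent to $\Gamma$. Then
\[
\int\nabla q(\eta)\cdot\Phi(\eta)=\langle\sigma[\eta],\Phi\cdot\nabla q\rangle,\qquad\int\nabla q(\eta)\cdot Z=-\langle\sigma[\eta],\mu q+N\cdot\nabla q\rangle .
\]
\end{lemma}
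\begin{proof}
The first identity holds because $\int\Phi\cdot\nabla q\,dx=0$. For the second, \eqref{N} gives
\begin{align*}
\int\nabla q(\eta)\cdot(N\cdot\nabla\eta)&=\int N\cdot\nabla(q\circ\eta)=\int_\Gamma q-\mu\int q(\eta),\\
\int\nabla q(\eta)\cdot N(\eta)&=\langle\sigma[\eta],N\cdot\nabla q\rangle+\int_\Gamma q-\mu\int q\,dx .
\end{align*}
Subtract the second line from the first.
\end{proof}

\subsection{Relative energy estimates}
\begin{lemma}\label{rel}
For a dissipative solution and a reference flow of either type,
\begin{gather}
\|\eta-X\|_0(t)\le C\int_0^t\|w\|_0\quad\text{for all }t,\label{flow}\\
\cE(t)\le\cE_0+C\int_0^t\cE-\int_0^t\!\!\int_\Gamma\tau\cdot U\quad\text{for a.e.\ }t.\label{RE}
\end{gather}
\end{lemma}
\begin{proof}
Since $\D_t(\eta-X)=w+U(\eta)-U(X)$, Gronwall's inequality gives \eqref{flow}.

Let $j\in J$. For both types $B_j(X)=L_jX$, and either $b_j\cdot n=0$ or $X=\id$ on $\Gamma$. Put $R_j=r_j\circ X^{-1}$. Changing variables, we get
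\[
\int B_j\cdot\nabla g\,dx=\int L_j(g\circ X)\,da=\int_\Gamma(b_j\cdot n)g-\int R_j\,g\,dx .
\]
Thus $\Div B_j=R_j$ in $\Omega$ and $B_j\cdot n=b_j\cdot n$ on $\Gamma$. Together with \eqref{g1} this yields, for $g\in C^1(\overline\Omega)$,
\begin{equation}\label{orth}
\int w\cdot\nabla g(\eta)=0,\qquad\int\beta_j\cdot\nabla g(\eta)=\int\big(R_j(\eta)-r_j\big)g(\eta).
\end{equation}
Moreover $(U\cdot B_j)(B_j\cdot n)=0$ on $\Gamma$, so $\|U\|_0^2+\sum_j\|B_j\|_0^2$ is constant in time. Since $E+D=E_0$ and $\eta$ preserves measure,
\[
\cE(t)-\cE_0=-\Big[\int v\cdot U(\eta)+\sum_{j\in J}\int L_j\eta\cdot B_j(\eta)\Big]_0^t,
\]
where $v$ is replaced by $u_0$ at time $0$.

We apply (c) with $\Phi=U$ and \eqref{g2} with $\Psi=B_j$. In the rest of the proof $U,B_j,P,R_j$ and their derivatives are evaluated at $\eta$. The equations of the reference flow give
\[
\D_tU+\nabla U\,v=\nabla U\,w-\nabla P+\sum_{j\in J}(\nabla B_j\,B_j+R_jB_j),\qquad\D_tB_j+\nabla B_j\,v=\nabla U\,B_j+\nabla B_j\,w .
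\]
Therefore
\[
\cE(t)\le\cE_0-\int_0^t\!\!\int\mathcal I-\int_0^t\!\!\int_\Gamma\tau\cdot U+C\int_0^tD,
\]
where
\[
\mathcal I=v\cdot\nabla U\,w-v\cdot\nabla P-\sum_{j=1}^ML_j\eta\cdot\nabla U\beta_j+\sum_{j\in J}\big[L_j\eta\cdot\nabla B_j\,w-v\cdot\nabla B_j\,\beta_j+(R_j-r_j)v\cdot B_j\big].
\]
Substituting $v=U+w$ and $L_j\eta=B_j+\beta_j$, we find $\mathcal I=\mathcal I_1+\mathcal I_2$ with
\begin{align*}
\mathcal I_1&=-v\cdot\nabla P+\frac12w\cdot\nabla\Big(|U|^2+\sum_{j\in J}|B_j|^2\Big)+\sum_{j\in J}\big[(R_j-r_j)U\cdot B_j-\beta_j\cdot\nabla(U\cdot B_j)\big],\\
\mathcal I_2&=w\cdot\nabla U\,w-\sum_{j=1}^M\beta_j\cdot\nabla U\beta_j+\sum_{j\in J}\big[\beta_j\cdot\nabla B_j\,w-w\cdot\nabla B_j\,\beta_j+(R_j-r_j)w\cdot B_j\big].
\end{align*}
By \eqref{g1} and \eqref{orth}, $\int\mathcal I_1=0$. Also $|R_j(\eta)-r_j|=|R_j(\eta)-R_j(X)|\le C|\eta-X|$. Hence \eqref{flow} gives $\int|\mathcal I_2|\le C(\cE+\int_0^t\cE)$, and \eqref{RE} follows.
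\end{proof}

\subsection{Normal derivative estimates on the wall}
We now improve \eqref{Zb} by replacing the energy with the relative energy.

\begin{lemma}\label{nor}
Under the assumptions of Theorem \ref{T2}, for a.e.\ $t$,
\begin{gather}
\Big|\int v\cdot Z\Big|+|\cY|\le C+\frac C{\sqrt\kappa}\Big(\cE(t)+\int_0^t\cE\Big),\label{n1}\\
\int_0^t|\tau|_0^2\le C\kappa+C\sqrt\kappa\Big(\cE(t)+\int_0^t\cE\Big).\label{n2}
\end{gather}
\end{lemma}
\begin{proof}
Write
\begin{align*}
\int v\cdot Z&=\int w\cdot Z+\int U(\eta)\cdot(N\cdot\nabla\eta)-\int U\cdot N\,dx,\\
\cY&=\sum_{j=1}^M\int\beta_j\cdot(Y_j\cdot\nabla\eta)+\sum_{j=1}^m\int B_j(\eta)\cdot(Y_j\cdot\nabla\eta).
\end{align*}
The fields $Y_j$ are bounded in $C^1$ uniformly in $\kappa$. By \eqref{Zb} and \eqref{g3}, the left side of \eqref{n1} is at most
\[
C+C\Big(\|w\|_0+\sum_j\|\beta_j\|_0+\|\eta-X\|_0\Big)\|\nabla\eta\|_0 .
\]
Now \eqref{n1} follows from \eqref{flow} and $\kappa\|\nabla\eta\|_0^2\le2\cE$. Inserting \eqref{n1} into (d), and using $D\le\cE$ and $E_0\le C$, we obtain \eqref{n2}.
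\end{proof}

\subsection{Proof of Proposition \ref{main}}
By \eqref{n2} and Young's inequality,
\[
\Big|\int_0^t\!\!\int_\Gamma\tau\cdot U\Big|\le C\Big(\int_0^t|\tau|_0^2\Big)^{1/2}\le\frac12\Big(\cE(t)+\int_0^t\cE\Big)+C\sqrt\kappa .
\]
Thus \eqref{RE} gives $\cE(t)\le2\cE_0+C\sqrt\kappa+C\int_0^t\cE$. Gronwall's inequality proves the first bound. The second follows from \eqref{n2} by letting $t\uparrow T$. \qed

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{T1}}
For a classical solution we have $\cW\eta=-\nabla p(\eta)$ and $\sigma[\eta]=0$. By \eqref{g1} and Lemma \ref{press}, the left sides of \eqref{b1}--\eqref{b3} vanish. Since $Z(0)=0$, integration in time proves (i) for $A$ large. Part (iv) follows from (d), \eqref{Zb} and $E,D\le E_0$.

For (iii), take the classical solution as a reference flow of Type II. Then $\cE_0=0$ and $U|_\Gamma=0$, so Lemma \ref{rel} gives $\cE=0$ and $\eta=X$. Now $D=0$ and (c) is an equality. It determines $\tau$, because every smooth tangential field on $\Gamma$ is the trace of a smooth divergence-free field.

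It remains to prove (ii). Here $\kappa$ is fixed.

\smallskip
\emph{Step 1. The penalized problem.}
Let $q[\eta]$ and $\Pi[\eta]$ be given by \eqref{pen} with $\sigma=\sigma[\eta]$. Explicitly,
\begin{align*}
\Pi[\eta]&=\frac12\iint\big(K_h(\eta(a)-\eta(a'))-2K_h(\eta(a)-a')+K_h(a-a')\big)\,da\,da',\\
\nabla q[\eta](\eta(a))&=\int\big(\nabla K_h(\eta(a)-\eta(a'))-\nabla K_h(\eta(a)-a')\big)\,da'.
\end{align*}
The map $\eta\mapsto\nabla q[\eta](\eta)$ is globally Lipschitz on $L^2(\Omega)$, and it is the gradient of $\Pi$. Choose $u_0^h\in C_c^\infty(\Omega)$ with $u_0^h\to u_0$ in $L^2$ as $h\to0$, and solve
\begin{equation}\label{app}
\cW\eta^h=-\nabla q[\eta^h](\eta^h),\qquad\eta^h|_\Gamma=\id,\qquad(\eta^h,v^h)|_{t=0}=(\id,u_0^h).
\end{equation}
The spatial part of $\cW$ is $-\Div((S_0+\kappa I)\nabla\,\cdot\,)$, which is uniformly elliptic. Picard iteration therefore gives a global solution with $\eta^h-\id\in C([0,\infty);H_0^1)\cap C^1([0,\infty);L^2)$.

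The right side of \eqref{app} is then locally Lipschitz in time with values in $L^2$, and the data of $\eta^h-\id$ lie in $(H^2\cap H^1_0)\times H^1_0$. By linear semigroup theory \cite[Chapter 4]{CH}, $\eta^h$ has the regularity required in Lemma \ref{bal}.

\smallskip
\emph{Step 2. Bounds uniform in $h$.}
We attach the superscript $h$ to quantities computed from $\eta^h$. Since $\Pi[\id]=0$, \eqref{b1} gives
\begin{equation}\label{a1}
E^h(t)+\Pi^h(t)=E_0^h,\qquad E_0^h\to E_0 .
\end{equation}
Let $\tau^h$ be the tangential part of $\kappa\gamma^h$. Take $\Phi$ as in (c) and extend it to $\R^d$. By \eqref{b2} and Lemmas \ref{press} and \ref{comm},
\begin{multline}\label{a2}
\Big|\Big[\int v^h\cdot\Phi(\eta^h)\Big]_0^t-\int_0^t\!\!\int\big(v^h\cdot\D_t\Phi(\eta^h)+\cT^h:\nabla\Phi(\eta^h)\big)-\int_0^t\!\!\int_\Gamma\tau^h\cdot\Phi\Big|\\
\le C\int_0^t\big(\|\Phi\|_{C^1(\overline\Omega)}+h\|\Phi\|_{C^s(\overline\Omega)}\big)\Pi^h .
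\end{multline}
The same two lemmas give $|\int\cW\eta^h\cdot Z^h|\le C\Pi^h$. Hence \eqref{b3} yields
\begin{equation}\label{a3}
\frac1{2\kappa}\int_0^t|\tau^h|_0^2\le\int v^h\cdot Z^h(t)+\int_0^t\cY^h+Ct(1+E_0^h).
\end{equation}
These constants depend only on $\Omega$ and $b_1,\dots,b_m$. By \eqref{Zb} and \eqref{a1}, $\tau^h$ is bounded in $L^2((0,T)\times\Gamma)$ for every $T$.

\smallskip
\emph{Step 3. The limit $h\to0$.}
By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence such that, for every $T$,
\begin{gather*}
\eta^h\to\eta\ \text{ in }C([0,T];L^2),\qquad\tau^h\rightharpoonup\tau\ \text{ in }L^2((0,T)\times\Gamma),\\
(v^h,\nabla\eta^h)\overset{*}{\rightharpoonup}(v,\nabla\eta)\ \text{ in }L^\infty(0,T;L^2).
\end{gather*}
By \eqref{sig} and \eqref{a1}, $\sigma[\eta(t)]=0$ for all $t$. This proves (a). Put
\[
D^h=\frac12\|v^h-v\|_0^2+\frac12\sum_j\|L_j(\eta^h-\eta)\|_0^2+\Pi^h\ge0 .
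\]
By \eqref{a1},
\[
D^h=E_0^h+E-\int\Big(v^h\cdot v+\sum_jL_j\eta^h\cdot L_j\eta\Big)\overset{*}{\rightharpoonup}E_0-E=D\quad\text{in }L^\infty(0,T).
\]
This proves (b).

Every integrand over $\Omega$ in \eqref{a2} and \eqref{a3} is linear or bilinear in $(v^h,\nabla\eta^h)$, with coefficients that are bounded Lipschitz functions of $\eta^h$. Decompose each bilinear factor as
\[
f^hg^h=(f^h-f)(g^h-g)+(f^hg+fg^h-fg).
\]
The coefficients converge boundedly and in measure. So, after integration over $\Omega$, the linear terms and the last bracket converge weak-$*$ in $L^\infty(0,T)$ to the expected limits. The products of differences contribute at most $C\|\Phi\|_{C^1}D^h$ to $\int\cT^h:\nabla\Phi(\eta^h)$. They contribute at most $C\kappa^{-1/2}D^h$ to $\int v^h\cdot Z^h$ and to $\cY^h$. Also $\Pi^h\le D^h$.

Now multiply \eqref{a3}, and both one-sided forms of \eqref{a2}, by a nonnegative continuous function of $t$. Integrate and let $h\to0$, using weak lower semicontinuity for the left side of \eqref{a3}. We obtain (c) and (d) for a.e.\ $t$, with $A$ depending only on $\Omega$ and $b_1,\dots,b_m$. \qed

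\subsection{Proof of Theorem \ref{T2}}
The bounds \eqref{rate} and \eqref{drag} follow from Proposition \ref{main} and \eqref{flow}.

Suppose that $U\not\equiv0$ on $[0,T]\times\Gamma$. Then $X(t_*)|_\Gamma\ne\id$ for some $t_*\in(0,T]$. Assume $\|u_0-U_0\|_0\le\kappa^{1/4}$. By \eqref{rate} and weak continuity in time, $\|\eta-X\|_1(t_*)\le C\kappa^{-1/4}$. Since $\eta=\id$ on $\Gamma$, \eqref{trace} and \eqref{flow} give
\[
0<|\id-X(t_*)|_0^2\le C\|\eta-X\|_0(t_*)\,\|\eta-X\|_1(t_*)\le C\kappa^{-1/4}\int_0^T\|w\|_0 .
\]
The left side is independent of $\kappa$. This proves the first inequality in \eqref{lower}, and it shows that $\esssup\cE\ge c_1\sqrt\kappa$ with a fixed $c_1>0$. On the other hand, \eqref{RE} and Gronwall's inequality give
\[
\esssup_{[0,T]}\cE\le C\big(\|u_0-U_0\|_0^2+\kappa+\|\tau\|_{L^1((0,T)\times\Gamma)}\big).
\]
If $c$ is small, the first two terms on the right contribute at most $\frac12c_1\sqrt\kappa$. The second inequality in \eqref{lower} follows. \qed

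\subsection{Proof of Theorem \ref{T3}}
Now $\cW\eta=-(\nabla p-\vep\Delta u)(\eta)$, and \eqref{b1} gives $D(t)=\vep\int_0^t\|\nabla u\|_0^2$. On $\Gamma$ we have $\nabla u=\D_nu\otimes n$ and $\gamma\cdot n=0$. Therefore
\[
\D_t\gamma=\D_nv=\nabla u\,(n+\gamma)=\D_nu .
\]
Also $\varphi=\gamma$ on $\Gamma$. By Lemma \ref{press}, for $f=U$ and for $f=\varphi$,
\begin{equation}\label{v1}
\int\cW\eta\cdot f(\eta)=-\vep\int\nabla u:\nabla f\,dx+\vep\int_\Gamma\D_t\gamma\cdot f .
\end{equation}

Put $\cE^*(t)=\max_{[0,t]}\cE$. The proofs of \eqref{flow} and \eqref{n1} use only (a) and (b), so these bounds still hold. From \eqref{b3} and \eqref{v1} with $f=\varphi$, and since $\gamma(0)=0$, we get
\begin{align*}
H(t):=\frac\kappa2\int_0^t|\gamma|_0^2+\frac\vep2|\gamma(t)|_0^2&=\int v\cdot Z(t)+\int_0^t(\cY+Q)+\vep\int_0^t\!\!\int\nabla u:\nabla\varphi\\
&\le C\big(1+\Lambda+\kappa^{-1/2}\cE^*(t)\big).
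\end{align*}

Repeat the proof of Lemma \ref{rel}, with \eqref{b2} and \eqref{v1} for $f=U$ in place of (c). This gives
\[
\cE(t)\le\cE_0+C\int_0^t\cE+\vep\int_0^t\!\!\int\nabla u:\nabla U-\int_0^t\!\!\int_\Gamma(\kappa\gamma+\vep\D_t\gamma)\cdot U .
\]
The third term on the right is at most $C(\vep D(t))^{1/2}\le\frac14\cE^*(t)+C\vep$. In the last term, integrate $\vep\D_t\gamma\cdot U$ by parts in time. That term is then bounded by
\[
C(\kappa+\vep)^{1/2}\max_{[0,t]}H^{1/2}\le\frac14\cE^*(t)+C\frac{\kappa+\vep}{\sqrt\kappa}+C\big((\kappa+\vep)(1+\Lambda)\big)^{1/2}.
\]
Since $\vep\le\sqrt\vep\le\sqrt\kappa+\vep/\sqrt\kappa$, Gronwall's inequality yields
\[
\cE^*(T)\le C\Big(\|u_0-U_0\|_0^2+\sqrt\kappa+\frac\vep{\sqrt\kappa}+\big((\kappa+\vep)\Lambda\big)^{1/2}\Big).
\]
Taking square roots and using \eqref{flow} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ALR} A. Agosti, R. Lasarzik, E. Rocca, Energy-variational solutions for viscoelastic fluid models, arXiv:2310.13601.

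\bibitem{BT} C. Bardos, E. S. Titi, Mathematics and turbulence: where do we stand?, \emph{J. Turbul.} 14 (2013).

\bibitem{Bre} Y. Brenier, Derivation of the Euler equations from a caricature of Coulomb interaction, \emph{Comm. Math. Phys.} 212 (2000).

\bibitem{BDS} Y. Brenier, C. De Lellis, L. Sz\'ekelyhidi, Weak-strong uniqueness for measure-valued solutions, \emph{Comm. Math. Phys.} 305 (2011).

\bibitem{CH} T. Cazenave, A. Haraux, \emph{An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.

\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Rational Mech. Anal.} 70 (1979).

\bibitem{DST} S. Demoulini, D. Stuart, A. Tzavaras, Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics, \emph{Arch. Ration. Mech. Anal.} 205 (2012).

\bibitem{Esh} J. D. Eshelby, The elastic energy-momentum tensor, \emph{J. Elasticity} 5 (1975).

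\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa, N. Masmoudi, Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows, \emph{Duke Math. J.} 167 (2018).

\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000).

\bibitem{GWX} X. Gu, D. Wang, F. Xie, Vanishing viscosity limits of compressible viscoelastic equations in half space, arXiv:2307.08248.

\bibitem{HR} W. J. Hrusa, M. Renardy, An existence theorem for the Dirichlet problem in the elastodynamics of incompressible materials, \emph{Arch. Rational Mech. Anal.} 102 (1988).

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations}, Springer, 1984.

\bibitem{KS} R. J. Knops, C. A. Stuart, Quasiconvexity and uniqueness of equilibrium solutions in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 86 (1984).

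\bibitem{LLT} I. Lasiecka, J.-L. Lions, R. Triggiani, Nonhomogeneous boundary value problems for second order hyperbolic operators, \emph{J. Math. Pures Appl.} 65 (1986).

\bibitem{LWXZ} S. Li, D. Wang, F. Xie, Z. Zhang, Effects of elasticity on the stability of viscoelastic boundary layers, arXiv:2611.20525.

\bibitem{LXY} C.-J. Liu, F. Xie, T. Yang, Justification of Prandtl ansatz for MHD boundary layer, \emph{SIAM J. Math. Anal.} 51 (2019).

\bibitem{LNTZ} M. C. Lopes Filho, H. J. Nussenzveig Lopes, E. S. Titi, A. Zang, Convergence of the 2D Euler-$\alpha$ to Euler equations in the Dirichlet case: indifference to boundary layers, \emph{Phys. D} 292--293 (2015).

\bibitem{Mae} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, \emph{Comm. Pure Appl. Math.} 67 (2014).

\bibitem{RW} M. Renardy, X. Wang, Well-posedness of boundary layer equations for time-dependent flow of non-Newtonian fluids, \emph{J. Math. Fluid Mech.} 16 (2014); arXiv:1202.0685.

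\bibitem{SC} M. Sammartino, R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II, \emph{Comm. Math. Phys.} 192 (1998).

\bibitem{Sec} P. Secchi, On the equations of ideal incompressible magnetohydrodynamics, \emph{Rend. Sem. Mat. Univ. Padova} 90 (1993).

\bibitem{Tem} R. Temam, On the Euler equations of incompressible perfect fluids, \emph{J. Funct. Anal.} 20 (1975).

\bibitem{VY} A. Vasseur, J. Yang, Boundary vorticity estimates for Navier--Stokes and application to the inviscid limit, \emph{SIAM J. Math. Anal.} 55 (2023).

\bibitem{WX} D. Wang, F. Xie, Inviscid limit of compressible viscoelastic equations with the no-slip boundary condition, \emph{J. Differential Equations} 353 (2023); arXiv:2106.08517.

\bibitem{WR} X. Wang, M. Renardy, Well-posedness of the upper convected Maxwell fluid in the limit of infinite Weissenberg number, \emph{Math. Methods Appl. Sci.} 34 (2011).

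\end{thebibliography}

\end{document}
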